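\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\HH{\mathbb H}\def\F{\mathcal F}\def\PP{\mathcal P}
\def\Qb{\overline{\mathbb Q}}
\def\Im{\operatorname{Im}}\def\Sp{\operatorname{Sp}}
\def\Aut{\operatorname{Aut}}\def\Sing{\operatorname{Sing}}
\def\dR{\mathrm{dR}}
\newcommand\pa[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\LARGE\bf On the leaves of the Ramanujan foliations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $g\ge1$ we determine the closure of every leaf of the Ramanujan foliation on the moduli space of principally polarized abelian varieties of dimension $g$ with a symplectic-Hodge basis. Each closure is a real analytic submanifold. It is described by an explicit group, which is either a vector group or is attached to a number field of degree at most $g$. We characterize the closed leaves and the leaves that are dense in a level set of the first integrals, and we classify the ergodic transverse measures. For $g=1$ we also find the closures in $\C^3$. Finally, in every genus, a leaf carries at most one algebraic point. These results complete, and extend to all $g$, two theorems of Movasati on the elliptic case.
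\end{abstract}

\section{Introduction}

A modular foliation is obtained from a family of varieties by requiring the periods of some cohomology classes to stay constant. Its equations are algebraic and its leaves are usually transcendental. One would like to know where a leaf goes, and how many algebraic points it meets. We answer both questions for the Ramanujan foliations.

The first of these foliations is defined in $\C^3$ by
\begin{equation}\label{ra}
\dot t_1=t_1^2-\tfrac1{12}t_2,\qquad \dot t_2=4t_1t_2-6t_3,\qquad \dot t_3=6t_1t_3-\tfrac13t_2^2 .
\end{equation}
Its singular set is $\Sing=\{(s,12s^2,8s^3)\mid s\in\C\}$. Put $\Delta=27t_3^2-t_2^3$ and $T=\{\Delta\ne0\}$. For $t\in T$ let $c=(c_2,c_4)$ be the periods of $x\,dx/y$ on
$$y^2=4(x-t_1)^3-t_2(x-t_1)-t_3,$$
divided by $\sqrt{2\pi i}$. The homology basis is oriented so that the ratio of the two periods of $dx/y$ lies in the upper half plane $\HH$. Define
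$$b=\Im(c_2\bar c_4),\qquad M_0=\{b=0\},\qquad N_w=\{\bar c=wc\}\quad(|w|=1),$$
and let $K\subset M_0$ be the set where $c_2,c_4$ are linearly dependent over $\Q$.

Movasati \cite[Theorem 1]{Mo} shows that the leaves in $T$ are the level curves of $c$, finds their conformal types, and discusses which of them accumulate in $T$. He does not determine their closures. He also proves \cite[Theorem 2]{Mo} that a leaf in $T$ has at most one algebraic point and that $K$ has none.

The analogue in genus $g$ was constructed by Fonseca \cite{Fo}. Let $T_g$ be the moduli space of principally polarized abelian varieties $A$ of dimension $g$, together with a symplectic basis $(\omega_1,\dots,\omega_g,\eta_1,\dots,\eta_g)$ of $H^1_\dR(A)$ in which the $\omega_j$ are holomorphic. It is a smooth variety over $\Q$ of dimension $2g^2+g$. The Ramanujan foliation $\F_g$ is the algebraic foliation, of rank $g(g+1)/2$, along which the periods of all the $\eta_j$ are constant. For $g=1$ this is (\ref{ra}) on $T$. Fonseca parametrized the leaves and proved that each is Zariski dense \cite[\S15]{Fo}. We are concerned with the usual topology, and we write $L_t$ for the leaf through $t$.

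Let $\Lambda=\Z^{2g}$ with its standard symplectic form $\pa{\ }{\ }$, and put
$$V=\Lambda\otimes\R,\qquad \Gamma=\Sp(\Lambda),\qquad G=\Sp(V),\qquad h(u,v)=\tfrac1{2i}\pa u{\bar v}.$$
A \emph{marking} of $t\in T_g$ is a symplectic isomorphism $H^1(A,\Z)\cong\Lambda$. We fix the sign of the polarization form so that the Hermitian form $h$ is positive on holomorphic differentials. A marking turns $\eta=(\eta_1,\dots,\eta_g)$ into a basis of a Lagrangian subspace $W\subset V_\C$. We call $\eta$ the \emph{frame} of $t$, and define
$$B(t)=\big(h(\eta_j,\eta_k)\big)_{j,k},\qquad \Xi(t)=\Big\{\xi\in\C^g\ \Big|\ \sum\xi_j\eta_j\in V\Big\},$$
$$R=W\cap V,\qquad r=\dim_\R R .$$
The matrix $B(t)$ and the real vector space $\Xi(t)$ do not depend on the marking. Let $M(t)$ be the set of points where $B$ and $\Xi$ take the same values as at $t$.

The group $\Aut(\C)$ acts on $V_\C=\Lambda\otimes\C$. Call a complex subspace $Y\subset V_\C$ \emph{special} if each conjugate $\sigma Y$ is equal to $Y$ or orthogonal to $Y$. We shall see that there is a smallest special subspace $\widehat R$ containing $R$. Identify the symmetric square $S^2V$ with the Lie algebra of $G$. Let $H\subset G$ be the connected subgroup whose Lie algebra $\mathfrak h$ is given by
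\begin{equation}\label{lie}
\mathfrak h_\C=\sum_{\sigma\in\Aut(\C)}S^2(\sigma\widehat R).
\end{equation}

\begin{theo}\label{main}
Let $g\ge1$ and let $t\in T_g$ be a marked point.
\begin{enumerate}
\item $B$ and $\Xi$ are constant along the leaves, and $r$ is the corank of $B(t)$. The set $M(t)$ is a closed real analytic submanifold of dimension $3g^2+2g-r(r+1)/2$.
\item The leaf $L_t$ is the quotient of $\HH_g\setminus D$ by a free abelian group of rank $m(m+1)/2$. Here $\HH_g$ is the Siegel space, $m$ is the rank of $R\cap\Lambda$, and $D$ is an analytic hypersurface, which is empty exactly when $B(t)$ is negative semidefinite.
\item The closure of $L_t$ consists of the points whose frame, for some marking, lies in $H\eta$. It is a real analytic submanifold of dimension
$$g(g+1)+\dim H-r(r+1)/2 .$$
There are three cases.
\begin{enumerate}
\item $R$ is rational; this includes the case $\det B(t)\neq0$. These are exactly the closed leaves.
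\item $R$ is not rational but lies in a rational isotropic subspace. Then $H$ is a vector group, and $\mathfrak h$ is the smallest rational subspace containing $S^2R$.
\item $R$ lies in no rational isotropic subspace. Then $\widehat R$ is not isotropic, and its field of definition is a number field $k\subset\R$ of degree at most $g$. Every non-isotropic special subspace defined over $\R$ occurs in this way.
\end{enumerate}
\item The leaf $L_t$ fails to be dense in $M(t)$ if and only if $R$ lies in a proper subspace of $V_\C$ which is either rational or an eigenspace of a rational endomorphism self-adjoint for $\pa{\ }{\ }$. The union of the closed leaves in $M(t)$ is dense in $M(t)$.
\item Each leaf closure is the support of an ergodic transversely invariant Radon measure, unique up to a factor. There are no other such measures.
\end{enumerate}
\end{theo}

In genus one we can also follow the leaves up to the discriminant.

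\begin{theo}\label{one}
For $t\in T$, the closure of $L_t$ in $\C^3$ is
\begin{enumerate}
\item $L_t$, if $b(t)<0$;
\item $L_t\cup\{0\}$, if $b(t)>0$;
\item the union of $L_t$ and one nonzero point of $\Sing$, if $t\in K$;
\item $N_w\cup\Sing$, if $t\in N_w\setminus K$.
\end{enumerate}
\end{theo}

The third case corrects \cite[Theorem 1(4)]{Mo}, according to which all leaves in $M_0$ accumulate in $T$. Those in $K$ do not, because the orbit of a rational vector under ${\rm SL}(2,\Z)$ is discrete.

The proof of Theorem \ref{main} rests on Ratner's theorems. The work consists in finding the stabilizer of a frame and the smallest rational group containing it. Ratner's theory was applied to periods of a single holomorphic differential by Kapovich \cite{Ka} and by Calsamiglia, Deroin and Francaviglia \cite{CDF}, and we follow their strategy. Their stabilizer is $\Sp(2g-2,\R)$. Ours is unipotent, and the resulting list of closures is different. For $g=1$ the closures inside $T$ come down to Hedlund's theorem on horocycles \cite{He}; see Guillot \cite{Gu} for the group-theoretic study of Halphen systems.

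We turn to algebraic points.

\begin{theo}\label{arith}
Let $g\ge1$.
\begin{enumerate}
\item A leaf of $\F_g$ contains at most one point of $T_g(\Qb)$.
\item If $t\in T_g(\Qb)$, then neither $R$ nor $\Xi(t)$ contains a nonzero vector with algebraic coordinates.
\end{enumerate}
\end{theo}

Thus no leaf with $R\cap\Lambda\ne0$ has an algebraic point. For $g=1$ these leaves make up $K$, and the assertion about $\Xi$ says in addition that the whole real fourfold $N_w$ has no algebraic point when $w$ is algebraic. As in \cite{Mo}, the tool is W\"ustholz's theorem. For simple abelian varieties the first part is close to \cite[Corollary 2]{Mo}, and for $g=1$ the assertion about $R$ follows from Masser's results \cite{Ma}.

One would like to replace ``leaf'' by ``closure of a leaf'' in Theorem \ref{arith}. We obtain this only under Grothendieck's period conjecture. Theorems \ref{main}, \ref{one} and \ref{arith} are unconditional.

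In \S\ref{period} we describe $\F_g$ by periods and find its first integrals. In \S\ref{group} we compute the group $H$, and in \S\ref{unif} we uniformize the leaves. Theorems \ref{main} and \ref{one} are proved in \S\ref{pmain} and \S\ref{pone}. The transcendence input is stated in \S\ref{ast} and gives Theorem \ref{arith} in \S\ref{parith}. The conditional statements are in \S\ref{cond}.

\section{Period map and first integrals}\label{period}

We regard $\HH_g$ as the set of Lagrangian subspaces $F\subset V_\C$ on which $h$ is positive definite. Let $X$ be the complex manifold of bases $\eta$ of Lagrangian subspaces of $V_\C$, and write $W_\eta$ for the span of $\eta$. Put
$$\PP=\{(F,\eta)\in\HH_g\times X\mid F\cap W_\eta=0\},\qquad p:\PP\to X,\quad p(F,\eta)=\eta .$$
A marked polarized abelian variety is determined by $F=H^0(A,\Omega^1)$, and $\omega$ is the basis of $F$ dual to $\eta$. Hence the period map identifies $T_g$ with $\Gamma\backslash\PP$, and the pull-back of $\F_g$ to $\PP$ is given by the fibers of $p$; see \cite{Fo}. The group $\Gamma$ acts properly discontinuously. It acts freely, since an element fixing $(F,\eta)$ fixes $\omega$ as well. The map $p$ is a submersion, because $\PP$ is open in $\HH_g\times X$.

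The identification of $S^2V$ with the Lie algebra of $G$ is
$$(uv)(x)=\pa ux v+\pa vx u .$$
Under it, $S^2Y$ consists of the elements whose image lies in the subspace $Y$. The quantities $B,\Xi,R,r$ depend only on $\eta\in X$.

\begin{prop}\label{orbit}
Let $\eta\in X$. Then $r$ is the corank of $B(\eta)$. The orbit $G\eta$ is the set of frames with the same $B$ and $\Xi$ as $\eta$, and it is closed in $X$. The stabilizer of $\eta$ in $G$ is the unipotent group
$$U=\{1+S\mid S\in S^2R\}.$$
\end{prop}

\begin{proof}
The radical of $h$ on $W$ is $W\cap\overline W^\perp=W\cap\overline W=R_\C$. This proves the first assertion.

Consider the real linear map
$$\rho_\eta:\C^g\to V,\qquad \rho_\eta(\xi)=\Im\sum\xi_j\eta_j .$$
It determines $\eta$. Its kernel is $\Xi$, of dimension $r$. Its image is orthogonal to $R$, and so equals $R^\perp$. For $u,v\in W$ we have $\pa uv=0$, and therefore
$$\pa{\Im u}{\Im v}=-\Im h(u,v).$$
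If $\eta'$ has the same $B$ and $\Xi$ as $\eta$, it follows that $\rho_\eta(\xi)\mapsto\rho_{\eta'}(\xi)$ is a well-defined injective isometry on $R^\perp$. By Witt's theorem it extends to an element of $G$, which takes $\eta$ to $\eta'$. Conversely, $B$ and $\Xi$ are $G$-invariant.

If $\eta'$ is a limit of frames in $G\eta$, then $B(\eta')=B(\eta)$ and $\Xi(\eta')\supset\Xi(\eta)$. Both spaces have dimension equal to the corank of $B$, so $\eta'\in G\eta$.

Finally, $1+S\in G$ fixes $\eta$ if and only if $S$ vanishes on $R^\perp$. In that case $\pa{Sx}y=0$ for $y\in R^\perp$, so $SV\subset R$. As $R$ is isotropic, the condition $1+S\in G$ becomes $\pa{Sx}y+\pa x{Sy}=0$. Thus $S\in S^2R$. The converse is clear.
\end{proof}

\section{The algebraic group of a leaf}\label{group}

The bracket computation below is the familiar one for groups generated by transvections; compare \cite[Lemme 5.11]{De}. We apply it to the conjugates of $R$.

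\begin{prop}\label{hull}
Let $R\subset V$ be an isotropic subspace.
\begin{enumerate}
\item There is a smallest special subspace $\widehat R$ containing $R$.
\item If $R$ lies in a rational isotropic subspace, then $\widehat R=R_\C$. Otherwise $\widehat R$ is not isotropic, and its field of definition is a number field $k\subset\R$ of degree at most $g$.
\item The smallest algebraic $\Q$-subgroup of $\Sp_{2g}$ containing $1+S^2R$ has the Lie algebra (\ref{lie}).
\end{enumerate}
\end{prop}

\begin{proof}
Form the graph whose vertices are the subspaces $\sigma R_\C$, $\sigma\in\Aut(\C)$, two of them being joined when they are not orthogonal. The group $\Aut(\C)$ preserves the edges and is transitive on the vertices. Let $\widehat R$ be the sum of the vertices in the connected component of $R_\C$. Vertices in different components are orthogonal, so $\widehat R$ is special.

Let $Y\supset R$ be special. Suppose that a vertex contained in $Y$ is joined to $\sigma R_\C$. Then $\sigma Y$ is not orthogonal to $Y$, so $\sigma R_\C\subset\sigma Y=Y$. By connectedness $\widehat R\subset Y$. This proves 1.

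The sum of all vertices is the smallest rational subspace containing $R$. It is isotropic exactly when the graph has no edges, and then $\widehat R=R_\C$. Otherwise there is an edge at $R_\C$, and $\widehat R$ is not isotropic. The distinct conjugates of $\widehat R$ are then mutually orthogonal and each contains a symplectic plane, so their number $d$ is at most $g$. Hence the field of definition of $\widehat R$ is a number field of degree $d$. It is real, because complex conjugation fixes the vertex $R_\C$. This proves 2.

The group in 3 is generated by the conjugates $1+S^2(\sigma R_\C)$. Indeed, these generate a closed connected subgroup which is stable under $\Aut(\C)$, hence defined over $\Q$. In characteristic zero its Lie algebra $\mathfrak l$ is generated by the $S^2(\sigma R_\C)$; see \cite[\S7]{Bo}. A direct calculation gives
\begin{equation}\label{br}
[u^2,v^2]=4\pa uv\,uv .
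\end{equation}
So each $S^2Y$ is a subalgebra, and $S^2Y$ commutes with $S^2Y'$ when $Y\perp Y'$. Therefore (\ref{lie}) is a Lie algebra containing $\mathfrak l$.

Conversely, suppose that $S^2Y,S^2Y'\subset\mathfrak l$ and that $Y,Y'$ are not orthogonal. By (\ref{br}) we have $uv\in\mathfrak l$ for $(u,v)$ in a dense subset of $Y\times Y'$, and hence for all $(u,v)\in Y\times Y'$. Thus $S^2(Y+Y')\subset\mathfrak l$. Now $\widehat R$ is the sum of a finite sequence of vertices, starting with $R_\C$, in which each later vertex is joined to an earlier one. By induction $S^2\widehat R\subset\mathfrak l$, and the same holds for its conjugates.
\end{proof}

\begin{prop}\label{occur}
Every isotropic subspace $R\subset V$ comes from a frame. Every non-isotropic special subspace $Y$ defined over $\R$ equals $\widehat R$ for some line $R\subset V$.
\end{prop}

\begin{proof}
Write $V=V'\oplus V''$, an orthogonal sum in which $R$ is Lagrangian in $V'$. Let $F''\subset V''_\C$ be a positive Lagrangian subspace. Any basis of $R_\C\oplus F''$ is a frame as required.

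As in the last proof, $Y$ is defined over a number field $k\subset\R$. Fix a basis of $Y$ over $k$, and let $e=\dim Y$. Choose $v,v_1,\dots,v_e\in Y$ whose coordinates, taken all together, are real and algebraically independent over $k$. The $v_i$ span $Y$, they are conjugate to $v$ under $\Aut(\C/k)$, and $\pa v{v_i}\ne0$. So for $R=\R v$ we have $\widehat R\supset Y$. Equality holds since $Y$ is special.
\end{proof}

\section{Uniformization of $\F_g$}\label{unif}

The following description refines the parametrization in \cite[\S15]{Fo}.

\begin{prop}\label{leaf}
For $\eta\in X$ put $D=\{F\in\HH_g\mid F\cap W_\eta\ne0\}$.
\begin{enumerate}
\item $D$ is empty if $B(\eta)\le0$, and is an analytic hypersurface otherwise. In particular $p$ is surjective with connected fibers.
\item The leaf with frame $\eta$ is $(\Gamma\cap U)\backslash(\HH_g\setminus D)$, and $\Gamma\cap U\cong\Z^{m(m+1)/2}$, where $m$ is the rank of $R\cap\Lambda$.
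\end{enumerate}
\end{prop}

\begin{proof}
Locally $D$ is the zero set of a determinant. This does not vanish identically, since $\HH_g$ is open in the irreducible Lagrangian Grassmannian. If $h\le0$ on $W_\eta$, then $D$ is empty. If $h(u,u)>0$ for some $u\in W_\eta$, then the real and imaginary parts of $u$ span a symplectic plane. Adding to $\C u$ a positive Lagrangian subspace of the orthogonal complement of this plane gives a point of $D$.

The leaf is therefore the image of $p^{-1}(\eta)=\HH_g\setminus D$. Two points of this fiber have the same image exactly when they differ by an element of $\Gamma\cap U$. Let $R_0$ be the real span of $R\cap\Lambda$. If $1+S\in\Gamma\cap U$, the image of $S$ is a rational subspace of $R$, so $S\in S^2R_0$. The elements of the rational space $S^2R_0$ which preserve $\Lambda$ form a lattice in it.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

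We use the following results. The first is Ratner's orbit closure theorem \cite{Ra2}, with the identification of the group given by Shah \cite[Proposition 3.2]{Sh}. The second combines Dani's finiteness theorem \cite{Da1,Da2}, Ratner's classification of measures \cite{Ra1}, and \cite[\S2]{Sh}.

\begin{theo}\label{ratner}
Let $U\subset G$ be a connected unipotent subgroup.
\begin{enumerate}
\item The closure of $\Gamma U$ in $G$ is $\Gamma H$, where $H$ is the identity component of the group of real points of the smallest algebraic $\Q$-subgroup containing $U$.
\item Up to factors, the $U$-invariant ergodic Radon measures on $\Gamma\backslash G$ are exactly the homogeneous probability measures on the closures of the $U$-orbits.
\end{enumerate}
\end{theo}

By Proposition \ref{hull}, when $U$ is the stabilizer of $\eta$, this group $H$ is the one defined in the Introduction.

{\it Proof of 1.} The functions $B$ and $\Xi$ depend only on the frame. By Proposition \ref{orbit} we have $M(t)=\Gamma\backslash p^{-1}(G\eta)$. A closed orbit of a Lie group is an embedded submanifold, so $G\eta\cong G/U$ is one. It has dimension $g(2g+1)-r(r+1)/2$, and the fibers of $p$ have real dimension $g(g+1)$.

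{\it Proof of 2.} This is Proposition \ref{leaf}.

{\it Proof of 3.} The preimage of $L_t$ in $\PP$ is $p^{-1}(\Gamma\eta)$. Since $p$ is open, its closure is $p^{-1}(\overline{\Gamma\eta})$. The orbit $G\eta$ is closed in $X$ and the map $G\to G\eta$ is open. Theorem \ref{ratner} therefore gives
$$\overline{\Gamma\eta}=\overline{\Gamma U}\,\eta=\Gamma H\eta,\qquad \overline{L_t}=\Gamma\backslash p^{-1}(\Gamma H\eta).$$
The closed $H$-orbit $\Gamma\backslash\Gamma H$ is an embedded real analytic submanifold of $\Gamma\backslash G$. So $\Gamma H$ is a submanifold of $G$ invariant under right multiplication by $U$. Hence $\Gamma H\eta$ is a submanifold of $G/U$ of dimension $\dim H-\dim U$. This gives the dimension of $\overline{L_t}$.

As $\Gamma\eta$ is countable, the leaf is closed exactly when $H=U$, that is, when $S^2R$ is rational. This is equivalent to the rationality of $R$, which is the sum of the images of the elements of $S^2R$.

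If $R$ lies in a rational isotropic subspace $I$, then $\widehat R=R_\C$, and (\ref{lie}) is the smallest rational subspace containing $S^2R$. It lies in $S^2I_\C$, where all compositions vanish, so $H=1+\mathfrak h$. Case (c) follows from Propositions \ref{hull} and \ref{occur}, together with the surjectivity of $p$.

{\it Proof of 4.} By 1 and 3, the leaf is dense in $M(t)$ exactly when $H=G$. This holds if $\widehat R=V_\C$. Suppose $\widehat R\ne V_\C$, and let $Y$ be the sum of its conjugates, a rational subspace.

If $Y\ne V_\C$, then $R$ lies in a proper rational subspace and $\mathfrak h_\C\subset S^2Y\neq S^2V_\C$.

If $Y=V_\C$, then the radical of $\widehat R$ is orthogonal to $V_\C$, so it is zero. Thus $V_\C$ is the orthogonal direct sum of the $d\ge2$ distinct conjugates of $\widehat R$, and again $H\ne G$. Let $\theta$ generate the field $k$. The endomorphism acting by $\sigma(\theta)$ on $\sigma\widehat R$ commutes with $\Aut(\C)$, so it is rational. It is self-adjoint, and $\widehat R$ is one of its eigenspaces.

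Conversely, rational subspaces are special. So are the eigenspaces of a rational self-adjoint endomorphism, because $\Aut(\C)$ permutes them and they are mutually orthogonal. If $R$ lies in a proper subspace of either kind, then $\widehat R\ne V_\C$.

For the last assertion, $G$ is transitive on the isotropic subspaces of dimension $r$. Hence $G\eta$ contains a frame $\eta'$ whose space $R$ is rational. The set $\Sp(2g,\Q)\eta'$ is dense in $G\eta$, and all its frames give closed leaves.

{\it Proof of 5.} Since $p$ is a surjective submersion with connected fibers, a transversely invariant Radon measure for $\F_g$ is the same thing as a $\Gamma$-invariant Radon measure on $X$. The pair $(B,\Xi)$ is a $\Gamma$-invariant Borel map from $X$ to a standard Borel space. An ergodic measure is therefore carried by one of its fibers, that is, by a closed orbit $G\eta\cong G/U$.

The $\Gamma$-invariant Radon measures on $G/U$ correspond bijectively to the $U$-invariant Radon measures on $\Gamma\backslash G$. Indeed, $U$ is unimodular, so both correspond to the Radon measures on $G$ invariant under $\Gamma$ on the left and $U$ on the right. The correspondence preserves ergodicity and supports. It takes the closure of $\Gamma\gamma U$, for $\gamma\in G$, to the closure of $\Gamma\gamma\eta$. Now apply the second part of Theorem \ref{ratner}. \qed

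\begin{exam}
Let $k\subset\R$ be any number field of degree $g$. Identify $\Lambda\otimes\Q$ with $k^2$, endowed with the form ${\rm Tr}_{k/\Q}(xy'-x'y)$. The eigenspace of $k$ belonging to the given embedding is a special plane. By Proposition \ref{occur} there is a leaf with $r=1$ and $H={\rm SL}(2,k\otimes\R)$. Its closure has dimension $g^2+4g-1$, inside a level set of dimension $3g^2+2g-1$. The field need not be totally real: for $k=\Q(\sqrt[3]2)$ we get $H={\rm SL}(2,\R)\times{\rm SL}(2,\C)$. So these closures do not all come from Hilbert modular varieties.
\end{exam}

\section{Proof of Theorem \ref{one}}\label{pone}

For $g=1$ the function $B$ is a positive multiple of $b$, and the sets $M(t)$ inside $M_0$ are the $N_w$. The space $R$ is zero outside $M_0$, a rational line on $K$, and an irrational line on $M_0\setminus K$. By Theorem \ref{main}, the closure of $L_t$ in $T$ is $L_t$ in the first three cases and $N_w$ in the fourth. It remains to find the limit points on $\{\Delta=0\}$.

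Let $a=2\pi i/12$ and $(e_1,e_2,e_3)=(aE_2,12a^2E_4,8a^3E_6)$, where $E_2,E_4,E_6$ are the normalized Eisenstein series. By \cite[\S\S3--4]{Mo}, the point of $T$ with period ratio $z\in\HH$ and vector $c$ is
$$\Phi(z,c)=\big(e_1(z)u^2+c_4u,\ e_2(z)u^4,\ e_3(z)u^6\big),\qquad u=c_4z-c_2\ne0 .$$
(The factor $c_4$ in the first coordinate is missing from the expanded formula in \cite{Mo}.) Put
$$s(u)=(au^2,12a^2u^4,8a^3u^6),\qquad\text{so that}\qquad s(\C)=\Sing .$$

Consider a sequence in $L_t$ converging to a point $t^\infty$ with $\Delta(t^\infty)=0$. Write its terms as $\Phi(z,c)$, with $z$ in the standard fundamental domain and $c$ in a fixed $\Gamma$-orbit. We omit the index of the sequence.

On the fundamental domain the $e_j$ are bounded and $|e_2|+|e_3|$ is bounded away from zero. Hence $u$ is bounded, and then so is $c_4u$. The identity
\begin{equation}\label{id}
\Im(u\bar c_4)=|c_4|^2\Im z-b
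\end{equation}
shows that $|c_4|^2\Im z$ is bounded. In particular $c_4$ is bounded. Pass to a subsequence along which $u\to u_\infty$. We have $\Delta(\Phi(z,c))=u^{12}\Delta(e(z))$, and $\Delta(e(z))$ has no zero in $\HH$. So there are two possibilities.
\begin{itemize}
\item[(i)] $u_\infty\ne0$. Then $\Im z\to\infty$, so $c_4\to0$ and $t^\infty=s(u_\infty)$.
\item[(ii)] $u_\infty=0$. Then $t^\infty=0$, and $|c_4|^2\Im z\to b$ by (\ref{id}).
\end{itemize}
In both cases $t^\infty\in\Sing$.

{\it Proof of 1 and 2.} If $b\ne0$, then $c_4$ runs through nonzero elements of a fixed lattice in $\C$. This excludes (i), and (ii) forces $b>0$. Conversely, if $b>0$, then $c_2/c_4\in\HH$ and $\Phi(z,c)\to0$ as $z\to c_2/c_4$.

{\it Proof of 3.} The $\Gamma$-orbit of $c$ consists of the primitive vectors of $\Z^2$ multiplied by some $\kappa\in\C^*$. Since $b=0$, both (i) and (ii) give $c_4\to0$. So eventually $c_4=0$ and $u=\pm\kappa$, and $t^\infty=s(\kappa)$. This limit is attained by taking $c=(\kappa,0)$ and $\Im z\to\infty$.

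{\it Proof of 4.} For a suitable $\kappa\in\C^*$, the set $N_w$ consists of the points $\Phi(z,c)$ with $0\ne c\in\kappa\R^2$. Let $\alpha,\beta\in\R$, not both zero, and take $z=iy$ and $c=\kappa(-\alpha,\beta/y)$. Then $u=\kappa(\alpha+i\beta)$, and $\Phi(z,c)\to s(u)$ as $y\to\infty$. Thus the closure of $N_w$ contains all of $\Sing$. \qed

\section{The abelian subvariety theorem}\label{ast}

The following is a consequence of W\"ustholz's analytic subgroup theorem \cite{Wu}. It is the case of abelian varieties in the subgroup theorem for $1$-motives \cite[Theorem 9.7]{HW}.

\begin{theo}\label{wu}
Let $A$ be an abelian variety over $\Qb$, let $\alpha\in H^1_\dR(A/\Qb)$, and let $\delta\in H_1(A,\Q)$. If $\int_\delta\alpha=0$, then there is an abelian subvariety $A'\subset A$ with $\delta\in H_1(A',\Q)$ and $\alpha|_{A'}=0$.
\end{theo}

Let $J$ denote the complex structure of $H_1(A,\R)$.

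\begin{coro}\label{J}
Let $\alpha\in H^1_\dR(A/\Qb)$ and $\delta\in H_1(A,\Qb\cap\R)$. If $\int_\delta\alpha=0$, then $\int_{J\delta}\alpha=0$.
\end{coro}

\begin{proof}
Write $\delta=\sum_{l=1}^na_l\delta_l$, with $\delta_l$ integral and $a_l\in\Qb\cap\R$. On $A^n$ the algebraic class $(a_1\alpha,\dots,a_n\alpha)$ vanishes on the cycle $(\delta_1,\dots,\delta_n)$. Take $A'\subset A^n$ as in Theorem \ref{wu}. The space $H_1(A',\R)$ is stable under the complex structure, so the class also vanishes on $(J\delta_1,\dots,J\delta_n)$.
\end{proof}

\section{Proof of Theorem \ref{arith}}\label{parith}

We use one observation, valid at every point of $T_g$:
\begin{equation}\label{pos}
\text{if }\delta\in H_1(A,\R)\text{ and }\int_\delta\eta_j=\int_{J\delta}\eta_j=0\text{ for all }j,\text{ then }\delta=0 .
\end{equation}
Indeed, the annihilator of the Lagrangian space $W$ is isotropic for the Riemann form, whereas this form does not vanish on $(\delta,J\delta)$ when $\delta\neq0$.

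{\it Proof of 1.} Let $t,t'$ be algebraic points of one leaf, with abelian varieties $A,A'$. Choose markings in which their frames $\eta,\eta'$ coincide. The markings identify the homology groups of $A$ and $A'$, and we obtain two complex structures $J,J'$ on one real vector space.

On $A\times A'$ the algebraic class $(\eta_j,-\eta_j')$ vanishes on $(\delta,\delta)$ for every integral cycle $\delta$. By Corollary \ref{J} it vanishes on $(J\delta,J'\delta)$. By linearity,
\begin{equation}\label{JJ}
\int_{J\delta}\eta_j=\int_{J'\delta}\eta_j\qquad\text{for all real }\delta\text{ and all }j .
\end{equation}
Put $\epsilon=(J-J')\delta$. Then $J\epsilon=-(J-J')J'\delta$. By (\ref{JJ}), all the $\eta_j$ vanish on both $\epsilon$ and $J\epsilon$. So $\epsilon=0$ by (\ref{pos}). Therefore $J=J'$, the two marked points of $\PP$ coincide, and $t=t'$.

{\it Proof of 2.} Let $v\in R$ have algebraic coordinates. The linear form $\pa v{\cdot}$ on $V$ is a cycle $\delta\in H_1(A,\Qb\cap\R)$. Since $v\in W$, we have $\int_\delta\eta_j=0$ for all $j$. Corollary \ref{J} and (\ref{pos}) give $\delta=0$, so $v=0$.

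Now let $\xi\in\Xi(t)\cap\Qb^g$. The class $\alpha=\sum\xi_j\eta_j$ is algebraic and has real periods. Let $\bar A$ and $\alpha'$ be the complex conjugates of $A$ and $\alpha$; they are again defined over $\Qb$. Identify $A(\C)$ with $\bar A(\C)$ by conjugation. Then $\bar A$ has complex structure $-J$, and
$$\int_\delta\alpha'=\overline{\int_\delta\alpha}=\int_\delta\alpha\qquad\text{for all real }\delta .$$
On $A\times\bar A$ the class $(\alpha,-\alpha')$ thus vanishes on $(\delta,\delta)$. For integral $\delta$, Corollary \ref{J} shows that it vanishes on $(J\delta,-J\delta)$. This means $2\int_{J\delta}\alpha=0$. Hence $\alpha=0$ and $\xi=0$. \qed

\section{Algebraic points in the closure of a leaf}\label{cond}

Theorem \ref{arith} does not exclude an algebraic point with $\det B=0$. This equation is not linear in the periods, and Theorem \ref{wu} does not reach it.

Grothendieck's period conjecture for an abelian variety over $\Qb$ can be stated as follows: a polynomial over $\Qb$ which vanishes at the period matrix vanishes on its orbit under the complex points of the Mumford--Tate group; see \cite[Chapter 23]{An}. It is a theorem of Chudnovsky \cite{Ch} for powers of an elliptic curve with complex multiplication. General results on this conjecture were announced in December 2026 \cite{OA}; see \cite{Xi} for an account of some of them. We have not checked that work, and we keep the conjecture as a hypothesis.

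\begin{prop}\label{gpc}
Let $t\in T_g(\Qb)$, and assume the period conjecture for $A\times\bar A$. Then $\det B(t)\ne0$. Consequently $L_t$ is closed, and no other leaf has $t$ in its closure.
\end{prop}

\begin{proof}
Identify $H^1(A\times\bar A,\C)$ with $V_\C\oplus V_\C$, as in \S\ref{parith}. Its holomorphic part is $F\oplus\bar F$, and the classes $(\eta_j,0)$ and $(0,\bar\eta_j)$ are algebraic. If $\det B(t)=0$, then $W\cap\overline W\ne0$, and so
$$\eta_1\wedge\dots\wedge\eta_g\wedge\bar\eta_1\wedge\dots\wedge\bar\eta_g=0\quad\text{in }{\textstyle\bigwedge^{2g}}V_\C .$$
This is a polynomial relation over $\Qb$ between the periods of $A\times\bar A$.

The Mumford--Tate group contains the cocharacter that multiplies $F\oplus\bar F$ by $\lambda$ and fixes $\bar F\oplus F$. By hypothesis the relation persists under its action. Let $\lambda\to0$. The $\eta_j$ tend to their projections to $\bar F$, which form a basis of $\bar F$ because $W\cap F=0$. Likewise the $\bar\eta_j$ tend to a basis of $F$. The limiting exterior product is nonzero, a contradiction.

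A leaf with $t$ in its closure has the same matrix $B$. It is therefore closed by Theorem \ref{main}, and equals $L_t$.
\end{proof}

Under the conjecture, then, the closure of any leaf has at most one algebraic point, and for $g=1$ the whole hypersurface $M_0$ has none.

\begin{rem}
Andr\'e's extension of the conjecture to arbitrary subfields of $\C$ \cite[\S23.4]{An} predicts more. Let $t^1,\dots,t^n\in T$ lie on one leaf, and suppose that their curves are pairwise non-isogenous and without complex multiplication. The Mumford--Tate group of the product has dimension $3n+1$. All its periods are algebraic over the field generated by $\pi$, the common vector $c$, and the $n$ period ratios. The conjecture therefore gives
$${\rm trdeg}_\Q\,\Q(t^1,\dots,t^n)\ge(3n+1)-(n+3)=2n-2 .$$
We have no unconditional proof of this inequality, even for $n=2$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17, SMF, 2004.
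\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{CDF} G. Calsamiglia, B. Deroin, S. Francaviglia, A transfer principle: from periods to isoperiodic foliations, arXiv:1511.07635.
\bibitem{Ch} G. V. Chudnovsky, \emph{Contributions to the theory of transcendental numbers}, AMS, 1984.
\bibitem{Da1} S. G. Dani, On invariant measures, minimal sets and a lemma of Margulis, Invent. Math. 51 (1979), 239--260.
\bibitem{Da2} S. G. Dani, On orbits of unipotent flows on homogeneous spaces, Ergodic Theory Dynam. Systems 4 (1984), 25--34.
\bibitem{De} P. Deligne, La conjecture de Weil I, Publ. Math. IH\'ES 43 (1974), 273--307.
\bibitem{Fo} T. J. Fonseca, \emph{Higher Ramanujan equations and periods of abelian varieties}, Mem. Amer. Math. Soc. 281 (2023); arXiv:1807.11044.
\bibitem{Gu} A. Guillot, Sur les \'equations d'Halphen et les actions de ${\rm SL}_2(\C)$, Publ. Math. IH\'ES 105 (2007), 221--294.
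\bibitem{He} G. A. Hedlund, Fuchsian groups and transitive horocycles, Duke Math. J. 2 (1936), 530--542.
\bibitem{HW} A. Huber, G. W\"ustholz, \emph{Transcendence and linear relations of $1$-periods}, Cambridge Tracts in Math. 227, 2022.
\bibitem{Ka} M. Kapovich, Periods of abelian differentials and dynamics, arXiv:1710.11234.
\bibitem{Ma} D. Masser, \emph{Elliptic functions and transcendence}, Lecture Notes in Math. 437, Springer, 1975.
\bibitem{Mo} H. Movasati, On elliptic modular foliations, Indag. Math. 19 (2008), 263--286; arXiv:0806.3926.
\bibitem{OA} OpenAI, Monodromy and algebraic relations among periods, preprint, 11 December 2026.
\bibitem{Ra1} M. Ratner, On Raghunathan's measure conjecture, Ann. of Math. 134 (1991), 545--607.
\bibitem{Ra2} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, Duke Math. J. 63 (1991), 235--280.
\bibitem{Sh} N. A. Shah, Uniformly distributed orbits of certain flows on homogeneous spaces, Math. Ann. 289 (1991), 315--334.
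\bibitem{Wu} G. W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, Ann. of Math. 129 (1989), 501--517.
\bibitem{Xi} L. Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
\end{thebibliography}

\end{document}
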